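\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\N}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The exact limit of optomechanical cooling\\ with partly recovered information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measuring the light that leaves an optomechanical cavity and feeding back the result can cool a mechanical oscillator below the resolved-sideband limit. We determine the limit that takes its place when only a fraction $\eta$ of the light is recovered. For a high-$Q$ oscillator in a coherently driven cavity, we obtain the infimum of the steady-state occupation number in closed form, as a function of $\eta$ and the cavity bandwidth. The lower bound holds at every detuning and coupling strength, without a rotating-wave or adiabatic approximation. It covers every measurement of the recovered light, including photon counting and adaptive measurements with quantum memory, and every linear or nonlinear rule for turning the outcomes into a force. In the absence of thermal noise, homodyne detection with a second-order filter comes arbitrarily close to the bound. The known limits of sideband cooling and feedback cooling are two boundary values of the result, which lies strictly below both in between.
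\end{abstract}

\section{Introduction}

Mechanical oscillators can now be cooled so far that the quantum noise of the cooling light is a main obstacle to further progress. This is true both of sideband cooling \cite{Peterson} and of measurement-based feedback \cite{Rossi18,Magrini,Tebbenjohanns}, and each method has its own quantum limit. For an oscillator of frequency $\omega_m$, a detuned cavity with amplitude decay rate $\gamma$ gives at best the occupation number $\N_{\rm sb}$ \cite{Marquardt,Rae,Genes}. Feedback from a broadband position measurement of efficiency $\eta$ gives at best $\N_{\rm fb}$ \cite{Doherty,ctrl,Jacobs}. These are
\begin{equation}\label{old}
\N_{\rm sb}=\frac12\Big(\sqrt{1+\gamma^2/\omega_m^2}-1\Big),\qquad
\N_{\rm fb}=\frac12\Big(\frac1{\sqrt\eta}-1\Big).
\end{equation}
Miao, Danilishin, M\"uller-Ebhardt and Chen \cite{Miao} traced the first limit to the information carried away by the cavity output. By evaluating the optimal controller for phase-quadrature detection at selected coupling strengths, they showed that recovering this information removes the limit. Since no experiment recovers all of it, one is left to ask how cold the oscillator can be made at given $\gamma$ and $\eta$.

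Later work has approached this question in two ways. (i) The {\it first} is to fix a detector and optimize the rest. Hofer and Hammerer \cite{Hofer} and Isaksen and Andersen \cite{Isaksen} studied homodyne detection with linear-quadratic-Gaussian control numerically, keeping the cavity dynamics. Analytical results are known once the cavity is adiabatically eliminated \cite{ctrl,Jacobs,Habibi}. Rossi {\it et al.} \cite{Rossi17} and Zippilli {\it et al.} \cite{Zippilli} showed how a linear loop of finite efficiency changes the Stokes and anti-Stokes rates at weak coupling, and laser cooling has also been combined with feedback for a trapped ion \cite{Rabl}. Such results do not exclude a better detector. This matters because, for instance, zero-photon detection is known to improve laser cooling in heralded runs \cite{Cryer}. (ii) The {\it second} way is to optimize over measurements. Wiseman and Doherty \cite{WD} did so for diffusive monitoring of a fully accessible environment, and Genoni {\it et al.} \cite{Genoni} bounded the squeezing and entanglement obtainable by such monitoring with thermal noise. Roda-Salichs {\it et al.} \cite{Roda} allow losses and arbitrary strategies, but their bounds concern the tracking of an external classical signal. To our knowledge, the cooling limit at given $\gamma$ and $\eta$ has not been established, even for homodyne detection, once all couplings and detunings are allowed.

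We will prove that this limit is
\begin{equation}\label{main}
\boxed{\;\N\ \ge\ \N_*\equiv\frac{(1-u)(1-w)}{2(u+w)}\;}
\end{equation}
with
\begin{equation}\label{uw}
u\equiv\sqrt{1+\frac{\gamma^2}{\omega_m^2}}-\frac{\gamma}{\omega_m},\qquad
w\equiv\sqrt{\eta+(1-\eta)u^2}.
\end{equation}
The setting is the linearized model of Ref.~\cite{Miao} in the high-$Q$ limit. Inequality (\ref{main}) holds for every nonzero coupling, every detuning, every measurement of the recovered light, every feedback force computed from its outcomes, and every level of thermal force noise. Configurations that would be unstable without feedback are included. Without thermal noise, $\N_*$ is the exact infimum. It equals $\N_{\rm sb}$ at $\eta=0$, tends to $\N_{\rm fb}$ as $\gamma\to\infty$, and vanishes at $\eta=1$ for every bandwidth. The last case is the effect found in Ref.~\cite{Miao}.

A general measurement produces conditional states that are not Gaussian, so Wiener filtering cannot give the lower bound. We use instead the linear-response description of quantum noise \cite{BK,Clerk}, applied to the whole closed loop. Whatever the controller does, the response of the oscillator must be accompanied by a minimum amount of noise at each frequency. Two sum rules turn this into a bound on the energy.

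We proceed as follows. In Sec.~\ref{sec2}, we specify the model and derive the constraints that every feedback scheme obeys. In Sec.~\ref{sec3}, we reduce Eq.~(\ref{main}) to the positivity of one explicit function, which we establish in Sec.~\ref{sec4}. In Sec.~\ref{sec5}, we construct a controller that approaches the limit. In Sec.~\ref{sec6}, we discuss losses, thermal noise and the efficiency an experiment needs. Sec.~\ref{sec7} summarizes the result and its scope.

\section{Dynamics and response functions}\label{sec2}

This section defines the class of cooling schemes and expresses its restrictions in terms of spectral densities. We use units with $\hbar=m=\omega_m=1$, where $m$ is the oscillator mass.

\subsection{Dynamics}

The oscillator position $x$, its momentum $p$ and the cavity mode $a$ obey the linearized Langevin equations
\begin{align}
\dot x&=p,\qquad \dot p=-x-g(a+a^\dagger)+f+\xi,\label{eom1}\\
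\dot a&=-(\gamma+i\delta)a-igx+\sqrt{2\gamma}\,a_{\rm in}.\label{eom2}
\end{align}
Here $g>0$, $\gamma>0$ and $\delta\in\mathbb R$ are constants, and $\delta>0$ is a red detuning. In the notation of Ref.~\cite{Miao}, $\delta=-\Delta$ and $g^2=\Omega_q^3$. The feedback force is $f$. The thermal force $\xi$ is a classical noise with $\av{\xi(t)\xi(t')}=\Omega_F^2\,\delta_{\rm D}(t-t')$, where $\delta_{\rm D}$ is the Dirac function and $\Omega_F^2=2\gamma_mk_BT$. By the high-$Q$ limit we mean that the mechanical damping $\gamma_m$ is sent to zero at fixed $\Omega_F\ge0$, so that the bath heats the oscillator but does not cool it.

The output $a_{\rm out}=\sqrt{2\gamma}\,a-a_{\rm in}$ is divided into a recovered field $d$ and a lost field $l$,
\begin{equation}\label{split}
d=\sqrt\eta\,a_{\rm out}+\sqrt{1-\eta}\,n,\qquad
l=\sqrt{1-\eta}\,a_{\rm out}-\sqrt\eta\,n,
\end{equation}
where $a_{\rm in}$ and $n$ are independent vacuum fields.

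A {\it feedback scheme} is any apparatus that receives $d$, produces a classical record, and sets $f(t)$ from the record available at time $t$. It may contain filter cavities, squeezers, photon counters and quantum memories, and it may be adaptive. Feedback that adds a classical signal to the drive in Eq.~(\ref{eom2}) is also covered. Subtracting the resulting classical part of $a$ restores Eq.~(\ref{eom2}), adds a term to $f$, and displaces the outputs by known amounts.

Besides the canonical equal-time commutators, we use only the following property of a feedback scheme:
\begin{align}
[x(t),a_{\rm in}(t')]=[x(t),n(t')]&=0\qquad(t'>t),\label{future}\\
[x(t),l(t')]=[x(t),f(t')+\xi(t')]&=0\qquad(t'<t).\label{past}
\end{align}
The first line holds because those fields have not yet arrived. For the second, the lost light and the stored classical values of the force are degrees of freedom separate from the oscillator, and they have not changed since time $t'$.

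We consider steady states, in which the second moments of $x$, $p$ and $a$ are finite and two-time correlations depend only on the time difference. The occupation number is defined, without post-selection, by
\begin{equation}
2\N+1=\av{x^2+p^2}.
\end{equation}
In proving Eq.~(\ref{main}) we may take $0<\eta<1$. At $\eta=1$ it only says $\N\ge0$. At $\eta=0$ it follows from the continuity of $\N_*$, since an apparatus with $\eta>0$ is free to ignore its light.

\subsection{Response functions and spectral densities}

For any operator $o$, we introduce
\begin{equation}
r_o(\tau)\equiv i\av{[x(t+\tau),o(t)]},\qquad
\chi_o(\Omega)\equiv\int_0^\infty d\tau\,e^{i\Omega\tau}r_o(\tau)\quad(\im\Omega>0).
\end{equation}
The function $\chi\equiv\chi_x$ is the Kubo susceptibility of the controlled oscillator. Its definition does not require the controller to be linear. We abbreviate
\begin{equation}
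(\phi_+,\alpha_+,\beta_+)\equiv(\chi_a,\chi_{a_{\rm in}},\chi_n),\qquad
(\phi_-,\alpha_-,\beta_-)\equiv(\chi_{a^\dagger},\chi_{a_{\rm in}^\dagger},\chi_{n^\dagger}).
\end{equation}
The cavity enters through
\begin{equation}
c_\pm\equiv\gamma-i(\Omega\pm\delta),\qquad D\equiv c_+c_-=K-\Omega^2-2i\gamma\Omega,\qquad
A_\pm\equiv\frac{2\gamma g^2}{|c_\pm|^2},
\end{equation}
with $K\equiv\gamma^2+\delta^2$. The quantities $A_+$ and $A_-$ are the Stokes and anti-Stokes parts of the back-action force spectrum.

\medskip\noindent{\it Equations of motion.}---Stationarity gives $dr_o/d\tau=-r_{\dot o}$, with $r_x(0)=r_a(0)=0$ and $r_p(0)=-1$. By Eq.~(\ref{past}), $f+\xi$ drops out for $\tau>0$, and $\chi_l=\chi_{l^\dagger}=0$. Equations (\ref{eom1})--(\ref{split}) therefore become
\begin{align}
(1-\Omega^2)\chi+g(\phi_++\phi_-)&=1,\label{r1}\\
\sqrt{2\gamma}\,\alpha_\pm&=(2\gamma-c_\pm)\phi_\pm\pm ig\chi,\label{r2}\\
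\sqrt{2\gamma\eta/(1-\eta)}\;\beta_\pm&=c_\pm\phi_\pm\mp ig\chi.\label{r3}
\end{align}

\medskip\noindent{\it Vacuum fluctuations.}---Let $S$ be the unsymmetrized position spectrum,
\begin{equation}
\av{x(t+\tau)x(t)}=\int_{-\infty}^\infty\frac{d\Omega}{2\pi}\,S(\Omega)\,e^{-i\Omega\tau},
\end{equation}
which in general is a positive measure. Let $|\Psi\rangle$ be a purification of the Heisenberg-picture state of the system, fields and apparatus. It is annihilated by $a_{\rm in}(t)$ and $n(t)$. Hence the vectors $a_{\rm in}^\dagger(t)|\Psi\rangle$ and $n^\dagger(t)|\Psi\rangle$ form a continuous orthonormal family, and
\begin{equation}
\av{x(t+\tau)a_{\rm in}^\dagger(t)}=-i\,r_{a_{\rm in}^\dagger}(\tau),\qquad
\av{x(t+\tau)n^\dagger(t)}=-i\,r_{n^\dagger}(\tau).
\end{equation}
These kernels vanish for $\tau<0$ by Eq.~(\ref{future}). They are square integrable by Bessel's inequality for $x(t)|\Psi\rangle$. Since $r_{o^\dagger}=r_o^*$, all four functions $\alpha_\pm,\beta_\pm$ belong to the Hardy space $H^2$ of transforms of causal square-integrable kernels.

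We next apply Bessel's inequality to $\int dt\,h^*(t)x(t)|\Psi\rangle$ for an arbitrary test function $h$. With $\tilde h\equiv\int dt\,h(t)e^{-i\Omega t}$, Parseval's theorem gives
\[
\int d\Omega\,|\tilde h|^2S\ \ge\ \int d\Omega\,|\tilde h|^2\big(|\alpha_-|^2+|\beta_-|^2\big).
\]
Using also $\alpha_+(\Omega)=\alpha_-^*(-\Omega)$ and $\beta_+(\Omega)=\beta_-^*(-\Omega)$, we find
\begin{equation}\label{bessel}
S(\mp\Omega)\ \ge\ |\alpha_\pm(\Omega)|^2+|\beta_\pm(\Omega)|^2 .
\end{equation}
Nonlinearities and additional noise only contribute to the difference between the two sides.

\medskip\noindent{\it Sum rules.}---Adding Eqs.~(\ref{r2}) and (\ref{r3}) shows that $\phi_\pm\in H^2$. Equation (\ref{r3}) then gives $\chi/c_+\in H^2$, and Eq.~(\ref{r1}) gives $(1-\Omega^2)\chi/c_+^2\in H^2$. Because $c_+^2-(1-\Omega^2)$ is a polynomial of first degree, these two facts imply $\chi\in H^2$. Thus $\chi$ has square-integrable values on the real axis, and since $r_x$ is real and odd,
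\begin{equation}\label{kubo}
S(\Omega)-S(-\Omega)=2\im\chi(\Omega).
\end{equation}
Any singular part of $S$ is therefore even. It only adds energy, and we drop it from the lower bounds below. The two sum rules are
\begin{equation}\label{sum}
\frac2\pi\int_0^\infty d\Omega\;\Omega\,\im\chi=1,\qquad
\int_0^\infty d\Omega\;\re\frac{\chi}{D}=0 .
\end{equation}
The first is $[x,\dot x]=i$ combined with Eq.~(\ref{kubo}). For the second, $\chi/D$ is a product of two $H^2$ functions, so its integral over the real axis vanishes, and its real part is even.

\medskip\noindent{\it Noise versus response.}---The function $\chi$ is in $H^2$ and is not identically zero, so it is nonzero at almost every real $\Omega$. At such a frequency we define two complex numbers $\kappa_\pm$ by
\begin{equation}
g\phi_\pm=\pm i\chi\,\big(g^2/c_\pm-A_\pm\kappa_\pm\big).
\end{equation}
On the real axis $2\gamma-c_\pm=c_\pm^*$, and Eqs.~(\ref{r2}) and (\ref{r3}) give
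\[
|\alpha_\pm|^2=A_\pm|\chi|^2\,|1-\kappa_\pm|^2,\qquad
|\beta_\pm|^2=\frac{1-\eta}{\eta}\,A_\pm|\chi|^2\,|\kappa_\pm|^2 .
\]
Equations (\ref{r1}) and (\ref{bessel}) now read
\begin{align}
\frac1\chi&=\frac1{\chi_0}+i(A_-\kappa_--A_+\kappa_+),\qquad
\frac1{\chi_0}\equiv1-\Omega^2-\frac{2g^2\delta}{D},\label{resp}\\
S(\mp\Omega)&\ge A_\pm|\chi|^2\Big(1-2\re\kappa_\pm+\frac{|\kappa_\pm|^2}{\eta}\Big).\label{noise}
\end{align}
Here $\chi_0$ is the usual susceptibility with the optical spring, and $\kappa_\pm$ act as effective feedback gains for the two sidebands. Equations (\ref{kubo}), (\ref{sum}), (\ref{resp}) and (\ref{noise}) hold for every feedback scheme, and they are all that the lower bound requires.

\section{Controlled quantum state and its occupation number}\label{sec3}

We now eliminate the gains $\kappa_\pm$ and bound $\N-\N_*$ by a single integral. We will need the constants
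\begin{equation}
R\equiv\sqrt{1+\gamma^2},\qquad y\equiv\frac{1-u^2}{u+w},\qquad
\zeta\equiv\frac{\eta y}{2u},\qquad \rho\equiv(1-\eta)y .
\end{equation}
From $u=R-\gamma$ and $w^2-u^2=\eta(1-u^2)$, one has $0<u<w<1$ and
\begin{equation}\label{ids}
\begin{gathered}
2u\gamma=1-u^2=2uy+\eta y^2,\qquad 2uR=1+u^2,\qquad 1-w^2=2u\gamma(1-\eta),\\
w=u+\eta y=u(1+2\zeta),\qquad \gamma=(1+\zeta)y,\qquad \eta\gamma=\zeta(u+w),\\
2\N_*+1=u+y=w+\rho .
\end{gathered}
\end{equation}

For $\Omega>0$, let $z\equiv\Omega^2$ and
\begin{equation}
\mu_\pm\equiv\frac{1+z}{2}\pm w\Omega>0,\qquad P\equiv\rho\Big(\Omega+\frac{ib}{D}\Big),
\end{equation}
where $b$ is a real constant to be chosen later. The numbers $\mu_\pm$ give unequal weights to the two operator orderings, a device familiar from quantum estimation theory \cite{Holevo}. We start from $2\N+1=\int_{-\infty}^\infty(1+z)S\,d\Omega/2\pi$ and subtract $2\N_*+1=w+\rho$. By Eqs.~(\ref{kubo}) and (\ref{sum}),
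\begin{equation}\label{energy}
2(\N-\N_*)\ \ge\ \int_0^\infty\frac{d\Omega}{\pi}\,I,\qquad
I\equiv\mu_-S(\Omega)+\mu_+S(-\Omega)-2\im(P\chi).
\end{equation}
The integral does not depend on $b$, owing to the second sum rule.

We write $-\im(P\chi)=|\chi|^2\im(P^*/\chi)$ and insert Eqs.~(\ref{resp}) and (\ref{noise}), which gives
\begin{equation}
\frac{I}{|\chi|^2}\ \ge\ 2\im\frac{P^*}{\chi_0}
+\sum_\pm A_\pm\Big\{\mu_\pm-2\re\big[(\mu_\pm\pm P^*)\kappa_\pm\big]+\frac{\mu_\pm}{\eta}|\kappa_\pm|^2\Big\}.
\end{equation}
The minimum of each brace over $\kappa_\pm$ is $\mu_\pm-\eta|\mu_\pm\pm P|^2/\mu_\pm$. Hence
\begin{equation}\label{four}
\frac{I}{|\chi|^2}\ \ge\ 2\im\frac{P^*}{\chi_0}+(1-\eta)\sum_\pm A_\pm\mu_\pm
+2\eta(A_--A_+)\re P-\eta|P|^2\sum_\pm\frac{A_\pm}{\mu_\pm}.
\end{equation}
The right-hand side no longer depends on the scheme.

To evaluate it, we define
\begin{equation}
W\equiv(1+z)(K+z),\quad X\equiv\frac{4\gamma b}{|D|^2},\quad Y\equiv\frac{b^2}{z|D|^2},\quad
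\theta\equiv\frac{4(1-w^2)z}{(1+z)^2-4w^2z}.
\end{equation}
Then $A_\pm=2\gamma g^2(K+z\mp2\delta\Omega)/|D|^2$, and
\begin{equation}\label{PP}
\re P=\rho\Omega\Big(1-\frac X2\Big),\qquad |P|^2=\rho^2z\,(1-X+Y),\qquad
\mu_+\mu_-=\frac{(1-w^2)z}{\theta}.
\end{equation}
With Eq.~(\ref{ids}), the four terms in Eq.~(\ref{four}) are $2\rho g^2/|D|^2$ times, respectively,
\begin{equation}
\begin{gathered}
-4\gamma\delta z+2\delta b-\frac b{g^2}(z-1)(z-K),\qquad (1+\zeta)(W-4w\delta z),\\
4\zeta(u+w)\,\delta z\,(2-X),\qquad -\zeta\theta\,(W+4w\delta z)(1-X+Y).
\end{gathered}
\end{equation}
Adding them and using $\gamma+w-2u\zeta=R$, we arrive at
\begin{equation}\label{master}
\N-\N_*\ \ge\ \frac{\rho g^2}{\pi}\int_0^\infty d\Omega\,\frac{|\chi|^2}{|D|^2}\,G,
\end{equation}
where
\begin{align}
G&\equiv W-4\delta Rz-\frac b{g^2}(z-1)(z-K)+2\delta b+\zeta B,\label{G}\\
B&\equiv(W+4w\delta z)\big[1-\theta(1-X+Y)\big]-4(u+w)\,\delta z\,X .\label{B}
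\end{align}
Since $K+1=\delta^2+R^2$, the first two terms of $G$ can also be written as
\begin{equation}\label{factor}
W-4\delta Rz=(z-1)(z-K)+2(\delta-R)^2z .
\end{equation}

As a check, consider a stable system with $\eta=0$ and $f=\xi=0$. Then $\kappa_\pm=\zeta=0$, $\rho=\gamma$, $\chi=\chi_0$, and all the inequalities above are equalities. The choice $b=g^2$ gives $G=2(\delta-R)^2z+2\delta g^2$. We use $\im\chi_0=4\gamma g^2\delta\,\Omega\,|\chi_0/D|^2$, the first sum rule and the Kramers--Kronig relation for $\chi_0(0)$ to obtain
\begin{equation}
\N=\N_{\rm sb}+\frac{(\delta-R)^2}{4\delta}+\frac{g^2K}{4(K-2g^2\delta)} .
\end{equation}
At $\delta=1$ this is the known unconditional occupation number at finite coupling \cite{Genes,Miao}.

\section{Cooling limit at arbitrary coupling and detuning}\label{sec4}

By Eq.~(\ref{master}), the limit (\ref{main}) follows if, for every $g$ and $\delta$, one value of $b$ makes $G\ge0$ at all $z>0$. In this section we give such a value. We will use
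\begin{equation}\label{theta}
0\le\theta\le\frac{4z}{(1+z)^2}\le1,\qquad 1-X+Y\ge0,
\end{equation}
where the second statement comes from Eq.~(\ref{PP}). We will also use $W\ge(1+\sqrt K)^2z\ge4|\delta|z$.

\subsection{Detunings away from the optimum}

Suppose that $4\delta R\le(1+\sqrt K)^2$, which includes resonant and blue-detuned driving. With $b=0$,
\begin{equation}
G=(W-4\delta Rz)+\zeta(1-\theta)(W+4w\delta z),
\end{equation}
and both terms are nonnegative.

\subsection{Detunings around the optimum}

Now suppose that $4\delta R>(1+\sqrt K)^2$. Then $\delta R>\sqrt K$, which gives $\delta>1$ and hence $K>1$. We also have $4\delta R>(1+\delta)^2$, so that
\[
u\Big(\delta+\frac\delta K\Big)<u\Big(\delta+\frac1\delta\Big)<u(4R-2)=2(1-u+u^2)<2 .
\]
In summary,
\begin{equation}\label{range}
\delta>1,\qquad u\delta<\frac{2K}{K+1}<2 .
\end{equation}
We choose
\begin{equation}
b=\min(g^2,\,b_0),\qquad b_0\equiv\frac{\delta\gamma^2}{2\zeta}.
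\end{equation}

\medskip\noindent{\it The last two terms of $G$.}---We regroup Eq.~(\ref{B}) as
\[
B=W\big[1-\theta(1-X+Y)\big]-4u\delta zX+4w\delta z\big[1-X-\theta(1-X+Y)\big].
\]
By Eq.~(\ref{theta}), $B$ can only decrease if we replace $\theta$ by $4z/(1+z)^2$ in the first bracket and by $1$ in the last. With $w<1$ and $J\equiv(K+z)/(1+z)$, this gives
\begin{equation}\label{Blow}
B\ \ge\ J(z-1)^2+4zX\,(J-u\delta)-\frac{4(J+\delta)\,b^2}{|D|^2}.
\end{equation}
The function $J$ decreases from $K$ to $1$ as $z$ increases.

For the last term in Eq.~(\ref{Blow}), note that
\[
|D|^2=(z-\delta^2)^2+\gamma^2(K+\delta^2+2z).
\]
At all $z$ we have $J+\delta\le K+\delta^2\le|D|^2/\gamma^2$. For $z\ge1$ we have the stronger bound $J+\delta\le(K+1)/2+(\delta^2+1)/2\le|D|^2/(2\gamma^2)$. Since $b\le b_0$,
\begin{equation}
\frac{4\zeta(J+\delta)b^2}{|D|^2}\ \le\
\begin{cases}2\delta b,&z<1,\\ \delta b,&z\ge1.\end{cases}
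\end{equation}

The middle term in Eq.~(\ref{Blow}) is nonnegative for $z\le K$, because there $J\ge2K/(K+1)>u\delta$. For $z>K$ we use $J>1>u\delta/2$. We also use $zX\le b/\gamma$, which follows from $|D|^2\ge4\gamma^2z$. Then
\begin{equation}
4\zeta zX\,(J-u\delta)\ \ge\ -\frac{2u\zeta}{\gamma}\,\delta b=-\frac{\eta y}{\gamma}\,\delta b\ \ge\ -\delta b,
\end{equation}
since $y\le\gamma$. Combining these estimates, we find
\begin{equation}\label{gain}
2\delta b+\zeta B\ \ge\
\begin{cases}\delta b+\zeta J(z-1)^2,&1\le z\le K,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}

\medskip\noindent{\it Weak and moderate coupling.}---Equations (\ref{factor}) and (\ref{gain}) imply
\begin{equation}\label{easy}
G\ \ge\ \Big(1-\frac b{g^2}\Big)(z-1)(z-K).
\end{equation}
If $g^2\le b_0$, then $b=g^2$ and $G\ge0$ at all frequencies.

\medskip\noindent{\it Strong coupling.}---If $g^2>b_0$, then $b=b_0$, and Eq.~(\ref{easy}) still gives $G\ge0$ outside the interval $1<z<K$. Inside it, the term $-(b/g^2)(z-1)(z-K)$ is positive and may be dropped. By Eq.~(\ref{gain}) and the inequality of arithmetic and geometric means,
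\begin{equation}\label{strong}
G\ \ge\ W-4\delta Rz+\frac{\delta^2\gamma^2}{2\zeta}+\zeta J(z-1)^2
\ \ge\ W-4\delta Rz+\delta\gamma(z-1)\sqrt{2J}.
\end{equation}
The efficiency has now disappeared. Let $Z\equiv1+z>2$ and $s\equiv\sqrt{\gamma^2+z}>R$. From $K+z=\delta^2+s^2$ we get $J\ge s^2/Z$ and $W\ge2\delta sZ$. Since $s^2-R^2=z-1$,
\[
4\delta Rz-W\le2\delta(2Rz-sZ)=2\delta(z-1)\Big(R-\frac Z{R+s}\Big)\le\delta(z-1)\Big(2R-\frac Zs\Big).
\]
Equation (\ref{strong}) therefore gives $G\ge0$ provided that
\begin{equation}\label{last}
\frac Zs+\gamma s\sqrt{\frac2Z}\ \ge\ 2R .
\end{equation}

There are two cases. (i) Suppose that $\gamma>1$ and $Z>R^2$. By the same mean inequality, the left-hand side is at least $2(2\gamma^2Z)^{1/4}$. This exceeds $2R$ because $2\gamma^2>R^2$. (ii) Otherwise $(\gamma^2-1)(R^2-Z)\ge0$, since $\gamma\le1$ implies $R^2\le2<Z$. Hence
\[
\frac{s^2}{Z}=1+\frac{\gamma^2-1}{Z}\ \ge\ 1+\frac{\gamma^2-1}{R^2}=\frac{2\gamma^2}{R^2},
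\]
and the second term in Eq.~(\ref{last}) is at least $2\gamma^2/R$. The first is at least $2/R$, because $Z\ge2\sqrt z$ and $s\le R\sqrt z$. These two bounds add up to $2R$.

Thus $G\ge0$ in every case, which proves Eq.~(\ref{main}).

\section{Approaching the limit by homodyne feedback}\label{sec5}

It remains to show that $\N_*$ cannot be replaced by a larger number. For this we use feedback-modified sideband rates, as in Refs.~\cite{Rossi17,Zippilli}; the method of this section is not new.

Take $0\le\eta\le1$ and $\delta=R$, and measure the quadrature $e^{-i\varphi}d+e^{i\varphi}d^\dagger$. Apply the result as a force through the stable causal filter $gC(\Omega)$, where
\begin{equation}
C(\Omega)=\frac{C_0-iC_1\Omega}{(1-i\Omega)^2}.
\end{equation}
The real constants $C_0$ and $C_1$ can give $C(1)$ any complex value.

Let $t_\pm\equiv g\sqrt{2\gamma}/c_\pm$, so that $|t_\pm|^2=A_\pm$. Let $v_-,n_-,d_-$ be the Fourier transforms of $a_{\rm in},n,d$, and let $v_+,n_+,d_+$ be those of their adjoints. Solving Eq.~(\ref{eom2}) gives
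\begin{align}
\tilde x/\chi_0&=-t_-v_--t_+v_++\tilde\xi+gC\,\big(e^{-i\varphi}d_-+e^{i\varphi}d_+\big),\\
d_\pm&=\sqrt\eta\,\big[(t_\pm/t_\pm^*)\,v_\pm\pm it_\pm\tilde x\big]+\sqrt{1-\eta}\,n_\pm .
\end{align}
The closed loop therefore has
\begin{equation}\label{loop}
\frac1\chi=1-\Omega^2-g^2\Gamma(\Omega),\qquad
S=|\chi|^2\big[g^2\sigma(\Omega)+\Omega_F^2\big].
\end{equation}
Here $\Gamma$ and $\sigma$ are rational functions that do not depend on $g$, have no real poles, and vanish at infinity.

At $\Omega=1$ we have $|c_\pm|^2=2R(R\pm1)$. By Eq.~(\ref{ids}), this gives
\begin{equation}
A_\pm=A\,(1\mp u)^2,\qquad A\equiv\frac{g^2}{2u\gamma R}.
\end{equation}
We fix $\varphi$ and $C(1)$ by requiring, at this frequency,
\begin{equation}
gC\,e^{\pm i\varphi}=\pm\,y\sqrt{\eta A}\;\frac{t_\pm^*}{|t_\pm|}.
\end{equation}
The two right-hand sides have equal modulus and are proportional to $g$. A solution therefore exists and is independent of $g$. Substitution gives
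\begin{align}
g^2\im\Gamma(1)&=2A(u+\eta y)=2Aw,\\
g^2\sigma(\mp1)&=A\big[(1\mp u)^2\mp2\eta y(1\mp u)+\eta y^2\big]=2Aw\,(u+y\mp1),
\end{align}
where the last step uses $\eta y^2+2uy=1-u^2$.

At $g=0$, all modes of the cavity and the filter are damped, and the oscillator has poles at $\Omega=\pm1$. For small $g$, these two poles acquire the imaginary part $-Aw+O(g^4)<0$, so the loop is stable. We can then evaluate $2\N+1=\int(1+\Omega^2)S\,d\Omega/2\pi$ by residues. The mechanical poles contribute
\[
\frac{g^2\sigma(1)+g^2\sigma(-1)+2\Omega_F^2}{2g^2\im\Gamma(1)}\,\big[1+O(g^2)\big].
\]
The other poles can be enclosed by fixed contours away from the real axis, and they contribute $O(g^2+\Omega_F^2)$. Since $u+y=2\N_*+1$, the result at fixed $\gamma$ and $\eta$ is
\begin{equation}\label{achieve}
\N=\N_*+\frac{u\gamma R}{2w}\,\frac{\Omega_F^2}{g^2}+O(g^2+\Omega_F^2).
\end{equation}
For $\Omega_F=0$, this tends to $\N_*$ as $g\to0$. Together with Sec.~\ref{sec4}, it shows that $\N_*$ is the infimum over all couplings, detunings and feedback schemes. The detuning that approaches it, $\Delta=-\sqrt{\omega_m^2+\gamma^2}$, is the same at every efficiency.

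\section{Optical loss, thermal noise and required efficiency}\label{sec6}

To connect the limit with experiments, we first identify $\eta$ for a lossy cavity. Let $\gamma=\gamma_1+\gamma_\epsilon$, where $\gamma_1$ belongs to the observed port and $\gamma_\epsilon$ to internal loss. We take $a_{\rm in}$ to be the normalized combination of the two vacuum inputs that drives the cavity, and $n'$ to be the orthogonal one. The observed port then emits $\sqrt{\gamma_1/\gamma}\,a_{\rm out}+\sqrt{\gamma_\epsilon/\gamma}\,n'$. If a fraction $\eta_0$ of this field reaches the apparatus, all our results apply with $\eta=\eta_0\gamma_1/\gamma$.

Thermal noise is already allowed in the lower bound. Choosing $g^2$ proportional to $\Omega_F$ in Eq.~(\ref{achieve}) and restoring units gives, for small $\Omega_F/\omega_m$,
\begin{equation}\label{thermal}
\N_*\ \le\ \inf\N\ \le\ \N_*+O\bigg(\sqrt{\frac{k_BT}{\hbar\omega_mQ_m}}\bigg),
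\end{equation}
where $Q_m=\omega_m/\gamma_m$ and the implied constant depends on $\gamma/\omega_m$ and $\eta$. No measurement can improve on the simple loop of Sec.~\ref{sec5} by more than this correction.

The comparison with Eq.~(\ref{old}) is clearest in terms of the Boltzmann factor,
\begin{equation}
\frac{\N_*}{\N_*+1}=\frac{1-u}{1+u}\cdot\frac{1-w}{1+w}.
\end{equation}
Replacing $(u,w)$ by $(u,u)$ gives the factor for $\N_{\rm sb}$, and replacing it by $(0,\sqrt\eta)$ gives that for $\N_{\rm fb}$. For $0<\eta<1$ we have $w>\max(u,\sqrt\eta)$, so $\N_*$ lies strictly below both. For example, at $\gamma=\omega_m$ and $\eta=1/2$ both older limits equal $(\sqrt2-1)/2\approx0.207$, whereas $\N_*\approx0.058$. In a narrow cavity,
\begin{equation}
\N_*\simeq(1-\eta)\Big(\frac{\gamma}{2\omega_m}\Big)^2\qquad(\gamma\ll\omega_m).
\end{equation}
The resolved-sideband limit is thus multiplied by the fraction of the light that is lost, which makes the interpretation proposed in Ref.~\cite{Miao} quantitative.

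Equation (\ref{ids}) also gives $4\N_*(\N_*+1)=(1-\eta)y^2$, and $\N_*$ decreases with $\eta$. Cooling below a target $\N_0$, with $0<\N_0\le\N_{\rm sb}$, therefore requires
\begin{equation}
\eta\ >\ 1-\frac{4\N_0(\N_0+1)}{(2\N_0+1-u)^2}.
\end{equation}
For sufficiently weak thermal noise this condition is also sufficient. Fewer than one phonon can be reached without any detection when $\gamma<\sqrt8\,\omega_m$. In a broader cavity it requires $\eta>1-8/(3-u)^2$, a threshold that rises to $1/9$ as $\gamma\to\infty$.

\section{Conclusion}\label{sec7}

Equation (\ref{main}) is the exact quantum limit of cavity-assisted cooling when part of the output is measured and used for feedback. Neither strong coupling, nor a non-Gaussian measurement, nor a nonlinear controller can pass it, and weak coupling with homodyne detection approaches it. With thermal noise, the bound remains valid and the optimum is confined by Eq.~(\ref{thermal}), although we have not found its exact value.

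The limit applies to the steady state of the linearized single-mode system with constant coupling and detuning, vacuum input noise, and negligible mechanical damping. It does not restrict squeezed driving \cite{Clark}, coherent feedback \cite{Ernzer,Fujimoto}, dissipative coupling \cite{Elste}, modulated multimode systems \cite{Jansen} or heralding \cite{Cryer}. For those approaches it serves as a benchmark: an occupation number below $\N_*$ shows an advantage over every scheme of measurement and force feedback with the same bandwidth and efficiency.

\end{document}
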